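# Riemann correlator in de Sitter at fixed geodesic distance including the graviton loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemann correlator in de Sitter space is known through order $H^4/m_p^4$ for loops of conformal matter. We compute the graviton loop, which is of the same order, for the fully contracted correlator. The two curvature tensors are held at fixed distance in the fluctuating geometry and parallel transported to a common point, so the observable is gauge invariant. The result is de Sitter invariant, infrared finite and elementary, and it contains two renormalization constants. One part equals the contribution of a conformal field theory with central charge $c=87/20$. The rest has no counterpart for conformal matter and contains a term that dominates at superhorizon separations. We also obtain the flat-space limit and a closed form for a tree-level three-point function of the Weyl tensor.

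## 1 Introduction

Curvature correlators describe the quantum fluctuations of de Sitter space in terms of local geometry. Fröb, Roura and Verdaguer [1] obtained the Riemann correlator through order $\kappa^4$, with $\kappa^2=16\pi G$, for an arbitrary conformal field theory (CFT). They excluded graviton loops by taking many matter fields. For a fixed matter content, however, the graviton loop enters at the same order, and the correlator at fixed coordinates then ceases to be gauge invariant. They suggested parallel transporting the two tensors with the perturbed metric, and left the calculation open.

Observables of this type were studied by Tsamis and Woodard [2] and by Modanese [3], who found that the contracted curvature correlators vanish at tree level around flat space. The one-loop results closest to ours are also in flat space. They concern scalar fields with geodesic dressing [4, 5], and the Ricci scalar and volume element in harmonic coordinates [6]. We know of no gauge-invariant graviton-loop result for the Riemann or Weyl correlator in de Sitter space.

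Here we compute the contracted correlator at order $\kappa^4$, with the result (5.1). In four dimensions the Weyl correlator consists of two functions, with equal and with opposite chiralities. Only the second is nonzero at tree level. We determine the first, so that every component of the Riemann correlator is now known at its leading order with gravitons included. We do not compute the loop correction to the opposite-chirality function.

Instead of summing diagrams, we use the Bianchi identity to obtain a first-order differential equation whose source is made of tree-level data on the geodesic. The idea is borrowed from field-strength correlators in Yang–Mills theory [7]. We also use the chiral connection formulation of gravity and its self-dual truncation [8–10]. The derivation is within renormalized perturbation theory, with contact terms dropped.

The article is organized as follows. Section 2 defines the observable, and section 3 gives the tree-level correlators. Section 4 derives and solves the one-loop equation. Section 5 states the result and its limits, section 6 compares with previous work, and section 7 is a discussion. Two appendices contain the longer calculations.

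We work on the four-sphere, set $H=1$ until section 5, and define Lorentzian correlators by analytic continuation. Indices $a,b$ run from 1 to 4, and $i,j,k,\dots$ from 1 to 3.

## 2 The observable and its chiral decomposition

Let $\sigma(x,y)$ and $\Pi(x,y)$ be the geodesic distance and parallel propagator of the full metric. We define

$$\langle\mathrm{Weyl}^2\rangle(\ell)=\frac{\big\langle\iint\sqrt{g}\sqrt{g}\;\delta(\sigma-\ell)\,C^{abcd}(x)\,(\Pi C(y))_{abcd}\big\rangle}{\big\langle\iint\sqrt g\sqrt g\;\delta(\sigma-\ell)\big\rangle}. \tag{2.1}$$

We define $\langle\mathrm{Rie}^2\rangle$ in the same way from $R^{ab}{}_{cd}-2\delta^a_{[c}\delta^b_{d]}$. Both are diffeomorphism invariant. At order $\kappa^4$ the matter and graviton loops add, so we consider pure gravity until section 5.

### 2.1 The chiral action

For a coframe $\omega^a$ put $\Sigma^i=\omega^4\wedge\omega^i+\frac12\epsilon_{ijk}\omega^j\wedge\omega^k$. The self-dual and anti-self-dual Weyl tensors are symmetric traceless $3\times3$ matrices $\psi$ and $\chi$, normalized by $R_{4i4j}=\delta_{ij}+\frac12(\psi+\chi)_{ij}$.

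We write $(U,V)=\operatorname{tr}U^TV$ and $(S_kv)_i=\epsilon_{kim}v_m$. On spin-2 matrices, with orthonormal basis $e_A$, one has $S_kS_k=-6$. The self-dual connection is $\nabla=d-A^iS_i$, and its curvature $F^i$ varies as $\delta F=-d_Aa$ under $\delta A=a$.

Eliminating $\Sigma=(1+\psi)^{-1}F$ from the Plebański action gives [8, 9]

$$S=-\frac1{\kappa^2}\int(1+\psi)^{-1}_{ij}F^i\wedge F^j=\text{topological}+\frac1{\kappa^2}\int\psi_{ij}F^i\wedge F^j+O(\psi^2).$$

Rescaling $\psi\to\kappa^2\psi$ shows that a correlator with $n$ factors of $\psi$ starts at order $\kappa^{2n}$. At that order only the term linear in $\psi$ contributes. The geometry is then Einstein and anti-self-dual away from the insertions, and each $\psi$ acts as a source for it. We denote by $\delta_x$ the variation sourced by $\psi(x)$.

The field equation of $A$ is the Bianchi identity

$$\mathcal B^i\equiv d_A(\psi_{ij}\Sigma^j)=0. \tag{2.2}$$

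The rotations $SO(3)$ about the geodesic make $\langle\psi\,\Pi\psi\rangle$ a multiple of the identity on spin 2. With $\mathcal N=3\kappa^2/16\pi^2$, we call this multiple $\mathcal N^2W(\ell)$. Since $C^{abcd}C_{abcd}=4(\psi,\psi)+4(\chi,\chi)$, parity gives

$$\langle\mathrm{Weyl}^2\rangle=40\,\mathcal N^2\,W. \tag{2.3}$$

From now on we set $\mathcal N=1$ in intermediate steps.

### 2.2 Geodesic bitensors

On the orthonormal frame bundle let $D=B_4$ and $B_k$ be the horizontal vector fields, and $J_k^\pm$ the chiral rotations. Thus $J_k^+\psi=S_k\psi$, $J^-_k\chi=S_k\chi$ and $J^-_k\psi=J_k^+\chi=0$. They obey

$$[D,B_k]=(1+\psi)_{kj}J^+_j-(1+\chi)_{kj}J^-_j,\qquad [D,J_k^\pm]=\mp\tfrac12B_k.$$

The Bianchi identities read

$$2D\psi+S_kB_k\psi=0,\qquad 2D\chi-S_kB_k\chi=0,\qquad B_i\psi_{ij}=B_i\chi_{ij}=0. \tag{2.4}$$

A vector field $bB+j^+J^++j^-J^-$ is carried along the geodesic flow of $D$ by the Jacobi equations

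$$b'=\tfrac12(j^+-j^-),\qquad j^{+\prime}=-(1+\psi)b,\qquad j^{-\prime}=(1+\chi)b. \tag{2.5}$$

Take the matrix solution with $b=j^+=0$ and $j^-=1$ at $y$, and let $r$ be the distance from $y$. Then $K=b'b^{-1}$ is the Hessian of $\sigma$, and $T=-j^+b^{-1}$ gives $B_k\Pi=T_{jk}S_j\Pi$. Writing $K=\cot r+\hat K$ and $T=\tan\frac r2+\hat T$, we find for $\psi=0$

$$(\sin^2\! r\,\hat K)'=-\sin^2\! r\,\big(\tfrac12\chi+\hat K^2\big),\qquad(\sin r\,\hat T)'=-2\sin^2\!\tfrac r2\,\hat K-\sin r\,\hat T\hat K. \tag{2.6}$$

## 3 Tree-level correlators

### 3.1 The two-point function

Around an anti-self-dual Einstein background the quadratic action is $2\kappa^{-2}\int a\cdot P\psi$, where

$$(PG)^i_4=-B_jG_{ij},\qquad (PG)^i_k=DG_{ik}-\epsilon_{kmj}B_mG_{ji}.$$

We use the background gauge $\Sigma^i_{ba}a^i_a=0=\nabla\cdot a$ [9, 10]. A source $\psi$ then produces $a=PG$, with $(-\Box+6)G=\frac12\kappa^2\delta$. This operator is positive, so there is no infrared problem.

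On the sphere, a source at $y$ with polarization $e$ gives $G=f(r)\Pi e$. Hence $a_4=0$ and $a_k^i=a_y\,e_{ik}$, where $a_y=f'-3f\tan\frac r2$ obeys $a_y'+3a_y/\sin r=0$.

The variations of the transverse coframe, $K$, $T$ and $\chi$ are all proportional to $e$. Their coefficients are, respectively,

$$\epsilon_y=-a_y'-a_y\cot r,\quad k_y=\epsilon_y',\quad \tau_y=-a_y-\epsilon_y\tan\tfrac r2,\quad \chi_y=-2(k_y'+2k_y\cot r).$$

With $u=\cot\frac r2$ and $p=1+u^2$, the normalized solution is

$$a_y=-\tfrac16u^3,\quad\epsilon_y=-\tfrac16(p^2-1),\quad k_y=\tfrac13up^2,\quad\tau_y=\tfrac13up,\quad\chi_y=p^3. \tag{3.1}$$

In particular $\langle\psi_A\chi_B\rangle=\mathcal N\delta_{AB}\sin^{-6}\frac r2$.

### 3.2 The three-point function

Place three points at positions $t_a=2\theta_a$ on one geodesic, and put $s_{ab}=\sin(\theta_a-\theta_b)$. Appendix A shows that

$$\langle\psi_A(t_1)\psi_B(t_2)\chi_C(t_3)\rangle=\mathcal F\,\operatorname{tr}(e_Ae_Be_C),\qquad \mathcal F=\frac{\mathcal N^2}{s_{12}^2\,s_{13}^4\,s_{23}^4}. \tag{3.2}$$

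## 4 The one-loop equation

### 4.1 The integrated Bianchi identity

Put $e=\Pi\psi(y)$ and $\eta^i=\varphi(\sigma)e_{ik}\omega^k$, where $\varphi$ is a test function supported in $(0,\pi)$. The components $(d_A\eta^i)_{4k}$ and $\frac12\epsilon_{klm}(d_A\eta^i)_{lm}$, which we call electric and magnetic, are

$$\mathsf E=\varphi'e+\varphi\,eK,\qquad\mathsf M=\varphi\,[e\operatorname{tr}K-eK+\Theta(T)], \tag{4.1}$$

where $\Theta(T)_{ik}=\epsilon_{klm}T_{jl}(S_je)_{im}$. Therefore

$$\int\psi_{ij}\Sigma^j\wedge d_A\eta^i=\int\sqrt g\,\Big[(\varphi'+\varphi\operatorname{tr}K)(\psi,e)+\tfrac12\varphi\,T_{jk}(S_je,S_k\psi)\Big]. \tag{4.2}$$

Classically this vanishes by (2.2). In the quantum theory there are endpoint terms, because $\psi(x)$ sits on the geodesic that defines $\eta$.

### 4.2 Renormalization and point splitting

A spin-2 source on the sphere changes neither $\sigma$ nor $\Pi$ at first order, by $SO(3)$ invariance. The geodesic thus enters $W$ only through the second variations $\delta\sigma$ and $\delta\Pi$, contracted with the two polarizations, in the combination

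$$-\sin^{-3}\!r\;\partial_r(\sin^3\! r\,\delta\sigma)+\delta\Pi. \tag{4.3}$$

These are line integrals that diverge at the endpoints. Near $x$ the divergences are local and linear in the curvature $\chi_y$ produced by the other source. With a proper-distance cutoff $\rho$, dimensional analysis gives

$$\delta\sigma_{\rm div}=\alpha_1\frac{\chi_y}\rho+\alpha_2\chi_y'\ln\rho,\qquad\delta\Pi_{\rm div}=\tan\tfrac r2\Big(\alpha_3\frac{\chi_y}\rho+\alpha_4\chi_y'\ln\rho\Big)+\alpha_5\chi_y\ln\rho. \tag{4.4}$$

The factor $\tan\frac r2$ is the holonomy produced by a transverse displacement of the endpoint.

We subtract these terms. Finite counterterms of the same form, and mixing of $\psi$ with $D^2\chi$ and $\chi$, all change $W/p^3$ by a combination of $u^2$ and $1$. We call such combinations *local*.

At $y$ we take the finite parts of the line integrals for $\sigma$ and $\Pi$, and obtain $K$ and $T$ by differentiation. They then satisfy (2.6), with first variations (3.1).

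At $x$ we split points. In the background sourced at $y$, move $\psi$ outward along the radial geodesic to a point $\tilde x$ at $\tilde r=r+\rho$, defined by

$$\tilde u=\cot\tfrac{\tilde r}2=qu,\qquad q=1-\lambda.$$

We replace $\psi(x)$ by the parallel transport $\tilde\psi$ of $\Omega^3\psi(\tilde x)$. Here $\Omega=d\tilde r/dr=qp/\tilde p$ and $\tilde p=1+\tilde u^2$. On the sphere this map is a conformal transformation and preserves (2.4), which simplifies the endpoint terms. We call the regulated correlator $W_\lambda$.

The expectation value of (4.2), per polarization, is now

$$\int dr\,\sin^3\! r\;\varphi\Big[-W_\lambda'+3\tan\tfrac r2\,W_\lambda+\Omega^3\big(\vartheta+\tfrac12\tau_2\big)\Big]=\int dr\,\sin^3\! r\,\sum_{j=1}^5I_j. \tag{4.5}$$

The $I_j$ are the endpoint terms. The insertions are

$$5\vartheta=\sum_A\delta_{\tilde x,A}\delta_{y,A}\operatorname{tr}K,\qquad5\tau_2=\sum_{A,B}(S_je_A,S_ke_B)\,\delta_{\tilde x,B}\delta_{y,A}T_{jk}.$$

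We define $k_2$ like $\tau_2$, with $K$ in place of $T$.

### 4.3 Curvature insertions

Put $d=u-\tilde u$. The first variations due to the source at $\tilde x$ follow from (2.6) with $\chi=\sin^{-6}\frac{\tilde r-r}2$:

$$\sin^2\! r\,k_x=-4\tilde p^3J(u),\qquad\sin r\,\tau_x=\tilde p^3\,\frac{5u-2\tilde u}{15\,u\,d^4},\qquad J(u)=\frac1{3d^3}+\frac{\tilde u}{2d^4}+\frac{\tilde u^2}{5d^5}.$$

Contraction with $(S_je_A,S_ke_B)$ turns $(e_Ae_B)_{jk}$ into $0$, $(e_Be_A)_{jk}$ into $-15$, and their symmetric traceless part into $-35/2$. The second variation of (2.6) is therefore

$$\begin{aligned}(\sin^2\! r\,\vartheta)'&=-2\sin^2\! r\,k_yk_x,\\(\sin^2\! r\,k_2)'&=\sin^2\! r\,\big(\tfrac74\mathcal F+3k_yk_x\big),\\(\sin r\,\tau_2)'&=-2\sin^2\!\tfrac r2\,k_2+3\sin r\,\tau_xk_y,\end{aligned}$$

where (3.2) gives $\mathcal F=\tilde p^3p^4/d^4$. The solution is

$$\sin^2\! r\,\vartheta=\tfrac{16}3\tilde p^3Y_1,\quad\sin^2\! r\,k_2=\tilde p^3(14Y_2-8Y_1),\quad\sin r\,\tau_2=\tilde p^3\Big[Y_3-\frac{14Y_2-8Y_1}u\Big].$$

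The $Y_n$ are the finite parts of the following integrals, taken at fixed $\tilde u$:

$$Y_1=\int_u^\infty v(1+v^2)J(v)\,dv,\qquad Y_2=\int_u^\infty\frac{v^2(1+v^2)}{(v-\tilde u)^4}\,dv,$$

$$Y_3=\int_u^\infty(1+v^2)\Big[\frac{12}{(v-\tilde u)^3}+\frac{52\,\tilde u}{5(v-\tilde u)^4}-\frac{8\,\tilde u^2}{5(v-\tilde u)^5}\Big]dv.$$

The integration constants are fixed by the singular expansion at $y$. They are thus local operators at $y$, contracted with $\psi(\tilde x)$. By dimension these are $D\chi$ for $K$, and $\chi$ or $D^2\chi$ for $T$. They add multiples of $\tilde u$ to $Y_1$ and $Y_2$, and of $1$ and $\tilde u^2$ to $Y_3$. In (4.6) below, all of these are local terms.

Write $\sin r\,\Omega^3(\vartheta+\frac12\tau_2)=q^3p^3\mathcal M$. Then $\mathcal M=\frac83(u+u^{-1})Y_1+\frac12Y_3-(7Y_2-4Y_1)/u$. Expanding with $d=\lambda u$ gives

$$\mathcal M=\mathcal S+\frac{30u^2-41-25u^{-2}}{15\lambda}+(12-4u^2)\ln(\lambda u)+\text{local}+o(1), \tag{4.6}$$

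$$\mathcal S=\frac{2(u^2+2+u^{-2})}{15\lambda^4}+\frac{14u^2+30+16u^{-2}}{45\lambda^3}+\frac{10u^2+4-9u^{-2}}{15\lambda^2}.$$

### 4.4 Endpoint terms

Expand the left side of (4.2) about the background sourced at $y$. Split the Green's function of $\psi(\tilde x)$ into its covariant Hadamard singularity and a smooth remainder.

As $\lambda\to0$, the remainders combine with $\langle\psi\rangle$ and the ghost loop into the renormalized field equation (2.2). An anomaly in that equation would be a covariant local operator, linear in $\chi$, with spin $\frac12$ under $J^-$. No such operator exists, because on shell the symmetrized derivatives $\nabla^n\chi$ have spin $2+\frac n2$. Only the singular parts, which depend on the direction of the geodesic, can contribute.

They are evaluated in appendix B. After integration by parts, the right side of (4.5) is $\int dr\,\sin^2\! r\;\varphi\,q^3p^3\mathcal A$, with

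$$\mathcal A=\mathcal S+\frac{50u^2-33+5u^{-2}}{45\lambda}-\frac89w^2-\frac{101}{45}w+\text{local}+o(1),\qquad w=\frac{u^2}p. \tag{4.7}$$

The nine coefficients in $\mathcal S$ agree with those in (4.6), although the two calculations are separate. This is required, since (4.4) allows at most a linear divergence.

### 4.5 Solution

With $W_\lambda=q^3p^3V$, equation (4.5) becomes $(u\partial_u+6)V=\mathcal A-\mathcal M$. Its general solution is

$$V=\frac{-u^2+3+4u^{-2}}{9\lambda}+\Big(\frac{u^2}2-2\Big)\ln(\lambda u)+\frac49w+\frac{29}{10}\,\frac{\ln p-u^2+\frac12u^4}{u^6}+\frac{C_0}{u^6}+\text{local}. \tag{4.8}$$

In polar coordinates about $y$, $\sin^3\!\ell\,W$ is the average of $|\!\det b|\,(\psi,\Pi\psi)$, up to a constant factor. A geodesic fixed by its initial data depends smoothly on $\ell$, so this average is finite at $\ell=\pi$. The homogeneous term would make it diverge like $(\pi-\ell)^{-3}$. Hence $C_0=0$.

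The cutoffs are related by $\Omega^3/\rho=q^3[\,p/(2\lambda u)+5u/2+O(\lambda)]$. Inserting (4.4), weighted with $\Omega^3$, into (4.3) reproduces the divergences of (4.8) for

$$\alpha_1=-\tfrac19,\qquad\alpha_2=-\tfrac1{12},\qquad\alpha_3=1,\qquad\alpha_5-3\alpha_4=-\tfrac52.$$

This is a further check, since the three coefficients of $1/\lambda$ are matched by two constants. Moreover, $\alpha_1$ and $\alpha_2$ can be computed directly. The longitudinal coframe variation at distance $s$ from the source is $-\frac12a_0\tilde k$ in the notation of appendix B. Near the source this is $-\chi_y/(9s^2)+\chi_y'/(12s)$, and integrating from $s=\rho$ gives the same two values.

The subtraction leaves local terms and replaces $\ln(\lambda u)$ by $\ln p$. With $z=1/p=\sin^2\frac\ell2$, we obtain

$$W=\frac{29}{10}\Phi(z)-\frac{1-5z}{2z^4}\ln z-\frac4{9z^2}+\frac{\rm const}{z^4}+\frac{\rm const}{z^3}, \tag{4.9}$$

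$$\Phi(z)=-\frac{\ln z}{(1-z)^3}+\frac{1-3z}{2z^2(1-z)^2}. \tag{4.10}$$

## 5 Curvature correlators

### 5.1 The contracted Weyl and Riemann correlators

We restore $H$, so that $z=(1-Z)/2$ with $Z=\cos H\ell$.

Consider a CFT with Weyl-squared anomaly coefficient $c$, normalized to $1/120$ for a free scalar. The parameter $\alpha$ of [1] is then $c/24\pi^2$, and the contracted Weyl correlator found there can be rewritten as

$$\frac{15\kappa^4H^8}{16\pi^4}\,c\,\Big[\Phi(z)+\frac{3-7z}{12z^4}\Big].$$

Adding (2.3) and (4.9) gives the complete result at order $\kappa^4$:

$$\boxed{\langle\mathrm{Weyl}^2\rangle=\frac{15\kappa^4H^8}{16\pi^4}\bigg[\Big(c+\frac{87}{20}\Big)\Phi(z)-\frac{3(1-5z)}{4z^4}\ln\frac{\mu^2z}{H^2}-\frac2{3z^2}+\frac{c_1}{z^4}+\frac{c_2}{z^3}\bigg]} \tag{5.1}$$

The constants $c_1(\mu)$ and $c_2(\mu)$ specify the renormalized endpoint operators and absorb the dependence on the scale $\mu$. All other coefficients are independent of the scheme.

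By the Einstein equation, correlators containing a Ricci tensor receive no pure graviton contribution at this order at separated points. They keep the values found in [1]. Thus $\langle\mathrm{Rie}^2\rangle=\langle\mathrm{Weyl}^2\rangle+2\langle\mathrm{Ric}^2\rangle$ is given by (5.1) with $c_1\to c_1+c/4$.

Since $\Phi(1)=\frac13$, the correlator is regular at antipodal points and singular only on the light cone. The Lorentzian expression follows from the same prescription $Z\to Z\mp i0$ as in [1].

### 5.2 Large separations

For $|Z|\to\infty$,

$$\langle\mathrm{Weyl}^2\rangle=\frac{15\kappa^4H^8}{16\pi^4}\Big[-\frac2{3z^2}+\Big(c+\frac{81}{10}\Big)\frac{\ln z}{z^3}+O(z^{-3})\Big]. \tag{5.2}$$

The leading term is $-640\,G^2H^8/(\pi^2Z^2)$. It does not depend on $c$, $c_1$ or $c_2$. The contracted matter contribution decays like $z^{-3}\ln z$, so the graviton loop dominates at large enough separation for any finite $c$.

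The tree-level function $\langle\psi\chi\rangle$ decays like $z^{-3}$. (Individual coefficient functions in [1] decay like $Z^{-2}$. Their three Weyl bitensors are linearly dependent in four dimensions, and these terms cancel in the sum.) The loop term in (5.2) becomes comparable to the tree-level function at $|Z|\sim(\kappa H)^{-2}$.

### 5.3 The flat-space limit

For $H\to0$ at fixed $\ell$, we have $z\to H^2\ell^2/4$ and

$$\langle\mathrm{Rie}^2\rangle=-\frac{46080\,G^2}{\pi^2\ell^8}\,\big[\ln(\mu^2\ell^2)+\text{const}\big]. \tag{5.3}$$

The logarithm comes from $\vartheta$ alone, that is, from the squared shear in the Raychaudhuri equation. Conformal matter affects only the constant.

## 6 Comparison with previous results

The function $\Phi$ arises in (4.8) from the graviton calculation alone. It is exactly the nonlocal function that multiplies $c$ in the matter result of [1].

Its coefficient can be compared with the one-loop divergence of Einstein gravity. On an Einstein space, Christensen and Duff [11] found the divergence density

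$$\frac1{16\pi^2}\cdot\frac1{180}\big(212\,R_{abcd}R^{abcd}-2088\,\Lambda^2\big).$$

On such a space $C^2=R_{abcd}R^{abcd}-\frac83\Lambda^2$, and the Euler density is $E_4=R_{abcd}R^{abcd}$. The corresponding density for a CFT is therefore

$$\frac1{16\pi^2}\big(c\,C^2-a\,E_4\big)=\frac1{16\pi^2}\Big[(c-a)R_{abcd}R^{abcd}-\frac83\,c\,\Lambda^2\Big].$$

Matching the $\Lambda^2$ terms assigns to the graviton

$$c=\frac38\cdot\frac{2088}{180}=\frac{87}{20},$$

which is the number in (5.1). No heat-kernel coefficient was used as input. The number comes from the finite terms of (4.7), which the cancellation of divergences does not test. We have no general argument that the two definitions must agree, and we regard the agreement as an independent check.

## 7 Discussion

Equation (5.1) adds the graviton loop to the contracted Riemann correlator of [1], for the parallel-transported observable proposed there. No expansion in the number of matter fields is needed. The addition is numerically important: $87/20$ equals the central charge of 522 conformal scalars, compared with $283/120$ for the free fields of the Standard Model.

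The graviton loop also produces two effects that conformal matter does not. One is the short-distance logarithm in (5.3), which is tied to the renormalization of the geodesic endpoints. The other is the $Z^{-2}$ tail. Both belong to the geodesic definition (2.1), and other gauge-invariant definitions may give different terms.

Two problems remain open. The first is the order-$\kappa^4$ graviton correction to the opposite-chirality function, which also involves divergences along the whole geodesic. The second is the regime $|Z|\gtrsim(\kappa H)^{-2}$, where higher orders may need to be resummed.

## A The three-point function

Contract the three fields with null vectors $v_a$. Put $v_{ab}=v_a\cdot v_b$, $\mathbf t=v_{12}v_{23}v_{31}$, and $\mathbf w_1=v_{12}v_{13}\,v_2\times v_3$ with its cyclic permutations.

The $\mathbf w_a$ span the vector-valued invariants. With respect to point 1, the combinations $\mathbf w_2+\mathbf w_3$, $S^{(1)}\mathbf t=\mathbf w_3-\mathbf w_2$ and $5\mathbf w_1+\mathbf w_2+\mathbf w_3$ have spins 1, 2 and 3. By (2.4), the correlator with $B_k$ acting at point 1 is therefore

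$$\mathbf T_1=\mu_1(5\mathbf w_1+\mathbf w_2+\mathbf w_3)+\tfrac13\varsigma_1\,\partial_1\mathcal F\,(\mathbf w_3-\mathbf w_2),$$

and cyclically. Here $\varsigma=(+,+,-)$, $\partial_a=\partial/\partial t_a$, and the $\mu_a$ are unknown functions.

The fields $B_a$ and $J^\pm_k$ preserve the volume of the frame bundle, so total derivatives average to zero. Apply $b_0B_k+b_0'(J^+_k-J^-_k)$ at $t_3$, where $b_0''=-b_0$, and transport it with (2.5).

To first order, the transport adds $\chi(t)b_0(t)\,dt$ to $j^-$. Contract this $\chi$ with $\psi(t_1)$. The added field then acts on $\langle\psi(t_2)\chi(t_3)\rangle$ as $S_l\sin(\theta_2-\theta)\cos(\theta-\theta_3)/s_{23}$. Its action on $\psi(t_1)$ itself vanishes by $SO(3)$ invariance. Hence

$$\sum_a\big[b_0(t_a)\mathbf T_a+\varsigma_ab_0'(t_a)\mathcal F\,S^{(a)}\mathbf t\big]+2R_1(\mathbf w_2+\mathbf w_3)-2R_2(\mathbf w_1+\mathbf w_3)=0,$$

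$$R_1[b_0]=s_{23}^{-7}\int_{t_3}^{t_2}dt\;b_0(t)\,\frac{\sin(\theta_2-\theta)\cos(\theta-\theta_3)}{\sin^6(\theta-\theta_1)},$$

with $R_2$ given by $1\leftrightarrow2$.

Define $Q_a=\varsigma_a[\frac13b_0(t_a)\partial_a\mathcal F+b_0'(t_a)\mathcal F]$. The sum of the three components gives $\sum_a\mu_ab_0(t_a)=-\frac47(R_1-R_2)$. Choosing $b_0$ to vanish at each point in turn then eliminates the $\mu_a$:

$$\begin{aligned}Q_2-Q_3&=\tfrac17(4R_1+10R_2)&&\text{for }b_0=\sin(t-t_1),\\Q_3-Q_1&=-\tfrac17(10R_1+4R_2)&&\text{for }b_0=\sin(t-t_2),\\Q_1-Q_2&=-\tfrac{10}7(R_1-R_2)&&\text{for }b_0=\sin(t-t_3).\end{aligned}$$

The integrands are polynomials in $\cot(\theta-\theta_1)$. With $\theta_{ab}=\theta_a-\theta_b$, $m=\cot\theta_{21}$ and $n=\cot\theta_{31}$, one finds

$$\sin(t_2-t_3)\,R_1[\sin(t-t_1)]=\tfrac23s_{23}^{-4}(1+mn)\big[2m+4n+n(m^2+2mn+3n^2)\big],$$

$$\sin(t_3-t_1)\,R_1[\sin(t-t_2)]=-\tfrac2{15}s_{23}^{-4}\,n\big[20+5m^2+20mn+15n^2+2mn(m^2+3mn+6n^2)\big].$$

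The homogeneous system is solved by $\mathcal F_h=(s_{13}s_{23}c_{12})^{-3}$, where $c_{ab}=\cos\theta_{ab}$. Setting $\mathcal F=\mathcal F_h\Psi$ and solving for the third derivative gives

$$\frac{\partial\Psi}{\partial\theta_3}=\frac{c_{12}^3s_{13}^2s_{23}^2}{7c_{13}c_{23}}\bigg[\frac{\mathcal P(m,n)}{s_{23}^4}+\frac{\mathcal P(-m,\cot\theta_{32})}{s_{13}^4}\bigg]=-\frac{c_{12}^3\sin(\theta_{31}+\theta_{32})}{s_{12}^2s_{13}^2s_{23}^2},$$

$$\mathcal P=6m-28n-m^2n-22mn^2-21n^3-m^3n^2-6m^2n^3-15mn^4.$$

Thus $\Psi$ equals $c_{12}^3/(s_{12}^2s_{13}s_{23})$ plus a function of $\theta_{12}$.

At $\theta_{32}=\pi/2$, the equation for $\partial_1\Psi$ reads

$$\tfrac23\sin(t_1-t_2)\sin(t_1-t_3)\,\mathcal F_h\,\partial_1\Psi=-\tfrac83\,m\,c_{12}^{-4}.$$

The first term of $\Psi$ satisfies this by itself, so the extra function is constant. It must vanish, because $\mathcal F_h$ is singular when points 1 and 2 are antipodal. This proves (3.2).

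## B The endpoint terms

Let $\bar e$ be the polarization of the background sourced at $y$, and let bars denote background fields. We work to first order in $\bar e$ and quote coefficients of $\operatorname{tr}(\bar ee)$.

### B.1 Singular parts of the Green's functions

In this subsection $D$ points from $\tilde x$ to $x$. Reversing the frame afterwards changes the signs of $a$ and $\zeta$ below, and nothing else.

Put $C=\cot\frac\rho2=(1+u\tilde u)/d$, $a_0=-C^3/6$ and $\epsilon_0=-(C^4+2C^2)/6$. By (2.6), the Jacobi data centered at $\tilde x$ are

$$b=-\tfrac12\sin\rho\,(1+\tilde b\,\bar e),\qquad K=\cot\rho+\tilde k\,\bar e,\qquad T=\tan\tfrac\rho2+\tfrac1{48}\chi_y\rho^3\bar e+O(\rho^4),$$

$$\tilde k=-\frac{p^2d}{(1+u\tilde u)^2}\Big[\frac{\tilde p^2}3+\frac{\tilde u\tilde pd}2+\frac{\tilde u^2d^2}5\Big],$$

$$\tilde b=-\frac{2d^2}{1+u\tilde u}\Big[\frac{\tilde p^2}6+\frac{\tilde u\tilde pd}3+\frac{(13\tilde u^2+5)d^2}{60}+\frac{\tilde ud^3}{20}\Big].$$

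Neither $\operatorname{tr}K$ nor the divergence of $T$ has a term linear in $\chi$. The only such term in $\Box(f\Pi)$ comes from $T^2$ and is $O(\rho^2)$. The singular part of $G$ is therefore $f(\sigma)\Pi e_B$, up to $O(\rho^4\ln\rho)$. We need at most two derivatives of $G$, so this error is irrelevant.

Since $f\simeq2/(3\rho^2)$, we get $a_k^j=a_0(e_B)_{jk}+O(\rho)$. The variation $\delta\Sigma=-d_Aa$ is anti-self-dual, with

$$\delta\Sigma^j_{4k}=(\epsilon_0e_B-a_0\tilde k\,e_B\bar e)_{jk}+\frac{\chi_y}{36}\Big[(S_k\bar e)_{ni}(S_ne_B)_{ij}+\epsilon_{kim}\bar e_{ni}(S_ne_B)_{mj}\Big]+O(\rho).$$

We also need the field sourced by $\mathcal B\wedge\nu=\nu\cdot P\psi\,\mathrm{vol}$, where $\nu$ has spin $(\frac32,\frac12)$. Let $\mathbf d$ be $d_A$ projected onto that spin. Then

$$P(P^\dagger P)^{-1}P^\dagger=1-\mathbf d(\mathbf d^\dagger\mathbf d)^{-1}\mathbf d^\dagger,\qquad\mathbf d^\dagger\mathbf d=-\tfrac23(\Box+2).$$

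Away from the source the field is thus pure gauge:

$$a=d_A\zeta-\iota_\xi\Sigma,\qquad\xi_b=\tfrac13\Sigma^i_{ba}\nabla_a\zeta^i,\qquad\zeta^i=-\nu_a^j\tilde\nabla_a(g\,\Pi^{ji}).$$

Here $\tilde\nabla$ acts at $\tilde x$, and $g\Pi$, with $g\simeq\sigma^{-2}$, is the parametrix of $\Box+2$. The same error estimate applies to it.

The function $h=g'+g\tan\frac\rho2$ solves $h'+(3\cot\rho-\tan\frac\rho2)h=\text{smooth}$, so we may take $h=-\frac14(C^3+4C)$. With $U^i=\epsilon_{ikj}\bar e_{mk}\nu_m^j$ and $\xi_0=-\frac16(C^4+4C^2+6)$, differentiation gives

$$\zeta^i=h\nu_4^i+\frac{\chi_y\rho}{48}U^i,\qquad\xi_4=-\Big(\frac{h\tilde b}{3\sin\rho}+\frac{5\chi_y}{144}\Big)\bar e_{mk}\nu^k_m,$$

$$\xi_l=\xi_0\nu_4^l-\Big(\frac{h\tilde b}{3\sin\rho}+\frac{\chi_y}{48}\Big)U^l+\frac{\chi_y}{72}\bar e_{lm}\nu_4^m.$$

### B.2 The five contributions

Let $\Gamma$ be the map $x\mapsto\tilde x$, and put $\hat\pi=\Omega\,\Gamma^*(\psi\bar\Sigma)$. The electric and magnetic matrices of $\hat\pi$ are $\tilde\psi(1\pm\beta\bar e)$. The connection difference $\bar A-\Gamma^*\bar A$ has matrix $-(\Omega'/\Omega)(1+\beta\bar e)+\gamma\bar e$. Here

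$$\beta=\tfrac16(p^2-\tilde p^2),\qquad\gamma=\Omega\tau_y(\tilde r)-\tau_y(r)+\beta\tan\tfrac r2=-\tfrac16(1-q^2)^2u^3.$$

The terms of $\tilde\psi\Sigma\wedge d_A\eta$ that are linear in the fluctuation are

$$\tilde\psi\,\delta\Sigma\wedge d_A\bar\eta+(\tilde\psi\bar\Sigma-\hat\pi)\wedge\delta(d_A\eta)-\hat\pi\wedge a^jS_j\bar\eta+\hat\pi\wedge d_A\delta\eta.$$

The first three give $I_1$, $I_2$ and $I_3$. We integrate the last by parts, using

$$d_A\hat\pi=\Omega^{-1}d\Omega\wedge\hat\pi-(\bar A-\Gamma^*\bar A)^jS_j\wedge\hat\pi+\Omega\,\Gamma^*\mathcal B.$$

The algebraic terms give $I_4$, and $\mathcal B$ gives $I_5$.

On the sphere, (4.1) has coefficients $E_0=\varphi'+\varphi\cot r$ and $M_0=(2\cot r+3\tan\frac r2)\varphi$. The polarization sums are

$$\sum_Be_Be_B=\tfrac53,\qquad\sum_Be_Be\,e_B=\tfrac16e,\qquad\sum_B(e_B)_{pj}(S_ne_B)_{ij}=\tfrac52\epsilon_{nip},$$

$$\sum_\nu\nu_a^i\nu_b^j=\delta_{ab}\delta^{ij}-\tfrac13\Sigma^i_{ca}\Sigma^j_{cb}.$$

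**First term.** We pair $\sum_Be_B\,\delta\Sigma=\frac53\epsilon_0-(\frac53a_0\tilde k+\frac5{72}\chi_y)\bar e$ with $\mathsf M-\mathsf E$, whose trace is $-2\varphi k_y$:

$$I_1=\Omega^3\Big[-\tfrac{10}3\epsilon_0k_y\varphi+\big(\tfrac53a_0\tilde k+\tfrac5{72}\chi_y\big)(E_0-M_0)\Big].$$

**Second term.** This is $\Omega^3\beta\sum_B(e_B\bar e,\,\delta\mathsf E-\delta\mathsf M)$. On the sphere,

$$\delta\mathsf E-\delta\mathsf M=[2\varphi k_x+\epsilon_0(E_0+M_0)]\,e\,e_B-\varphi\tau_x\Theta(e_B).$$

The two contractions give $\frac16$ and $-1$, so

$$I_2=\Omega^3\beta\Big[\big(\tfrac13k_x+\tau_x\big)\varphi+\tfrac16\epsilon_0(E_0+M_0)\Big].$$

**Third and fourth terms.** Both vanish at zeroth order in $\bar e$. In the fourth, $\delta\eta=\varphi\epsilon_0\,e\,e_B$, and the terms with $\Omega'$ cancel. Each involves the sum $\sum_B(e_B\bar e,\,e_Be+e\,e_B-\operatorname{tr}e\,e_B)=\frac56$:

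$$I_3=-\tfrac56\Omega^3\beta a_0\varphi,\qquad I_4=\tfrac56\Omega^3\gamma\epsilon_0\varphi.$$

**Fifth term.** Here $\delta\eta=\iota_\xi d_A\bar\eta+d_A\iota_\xi\bar\eta+\zeta^jS_j\bar\eta$. The first and last pieces enter through

$$-\Omega^4\sum_\nu\big[\nu_4\cdot\delta\eta_4+\nu_m\cdot(1-\beta\bar e)_{mk}\,\delta\eta_k\big].$$

Within this sum, the structures $\bar e_{mk}\nu_m^k$, $U^l$ and $\bar e_{lm}\nu_4^m$ in $\xi$ give $E_0$, $\frac13(E_0-4M_0)$ and $-\frac13(2E_0+M_0)$. The middle piece is integrated by parts using $d_A\mathcal B=0$, and gives $-\frac13\Omega^4\gamma\xi_0\varphi$. Altogether,

$$\begin{aligned}I_5={}&-\Omega^4\Big[\tfrac13\xi_0(\gamma-4k_y)\varphi-\tfrac23\beta h\varphi+\tfrac13\beta\xi_0M_0-\frac{4h\tilde b}{9\sin\rho}(E_0-M_0)\Big]\\&+\frac{\chi_y}{216}(11E_0-5M_0).\end{aligned}$$

### B.3 Expansion in $\lambda$

A term $q^3p^3\mathsf B$ contributes to $\mathcal A$ as follows:

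- $2u\mathsf B/p$ if it multiplies $\varphi$;
- $(u\partial_u+4-2/p)\mathsf B$ if it multiplies $E_0$;
- $(2+2/p)\mathsf B$ if it multiplies $M_0$.

All the functions are rational in $u$ and $\lambda$. With $X=u^2$ and $L=X+2+X^{-1}$, and omitting local terms in the last row, their Laurent coefficients are:

| | $I_1$ | $I_2$ | $I_3+I_4$ | $I_5$ |
|---|---|---|---|---|
| $\lambda^{-4}$ | $\frac{10}{27}L$ | $-\frac4{45}L$ | $0$ | $-\frac4{27}L$ |
| $\lambda^{-3}$ | $\frac{20(X+1)}{27}$ | $-\frac{8(X-X^{-1})}{135}$ | $0$ | $\frac{-10X-2+8X^{-1}}{27}$ |
| $\lambda^{-2}$ | $\frac{10(4X-1-X^{-1})}{27}$ | $\frac{-15X-19+9X^{-1}}{135}$ | $\frac{10}{27}$ | $\frac{-19X+11-8X^{-1}}{27}$ |
| $\lambda^{-1}$ | $\frac{130X-25-160w}{54}$ | $\frac{-20X+16-5X^{-1}}{135}$ | $\frac{40w-15}{54}$ | $\frac{-31X-3+4X^{-1}+60w}{27}$ |
| $\lambda^0$ | $-\frac{50}9w^2-\frac{227}{54}w$ | $-\frac4{27}w^2+\frac{16}{27}w$ | $\frac{50}{27}w^2-\frac{65}{54}w$ | $\frac{80}{27}w^2+\frac{347}{135}w$ |

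Summing each row gives (4.7).

## References

1. M. B. Fröb, A. Roura and E. Verdaguer, *Riemann correlator in de Sitter including loop corrections from conformal fields*, arXiv:1403.3335.
2. N. C. Tsamis and R. P. Woodard, *Physical Green's functions in quantum gravity*, Annals Phys. 215 (1992) 96.
3. G. Modanese, *Vacuum correlations at geodesic distance in quantum gravity*, arXiv:hep-th/9410086.
4. M. B. Fröb, *One-loop quantum gravitational corrections to the scalar two-point function at fixed geodesic distance*, arXiv:1706.01891.
5. C. Cheung, A. Sivaramakrishnan, J. Wilson-Gerow and L. Zhou, *On perturbatively dressed observables*, arXiv:2605.26077.
6. J. Laiho and K. Ratliff, *Euclidean correlation functions in quantum gravity*, arXiv:2510.11888.
7. A. Di Giacomo, H. G. Dosch, V. I. Shevchenko and Yu. A. Simonov, *Field correlators in QCD. Theory and applications*, Phys. Rept. 372 (2002) 319.
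8. J. F. Plebański, *On the separation of Einsteinian substructures*, J. Math. Phys. 18 (1977) 2511.
9. K. Krasnov, *Self-dual gravity*, arXiv:1610.01457.
10. K. Groh, K. Krasnov and C. F. Steinwachs, *Pure connection gravity at one loop: instanton background*, arXiv:1304.6946.
11. S. M. Christensen and M. J. Duff, *Quantizing gravity with a cosmological constant*, Nucl. Phys. B 170 (1980) 480.
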